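\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\def\AF{{\mathcal{AF}}}
\def\MF{{\mathcal{MF}}}
\def\ML{{\mathcal{ML}}}
\def\EL{{\mathcal{EL}}}
\def\C{{\mathcal C}}
\def\PT{{\mathbb P T}}

\title{A short proof that the space of arational foliations is connected.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Leininger and Schleimer that the space of arational measured foliations is connected. The same then holds for the space of ending laminations and for the boundary of the complex of curves. One argument covers every surface of genus $g$ with $n$ marked points and $3g-3+n\geq 2$. It uses only Dehn--Thurston coordinates, the basic structure of geodesic laminations, and the Baire category theorem.
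\end{abstract}

\section{Introduction}

Write $\Sigma=\Sigma_{g,n}$ for the closed orientable surface of genus $g$ with $n\geq 0$ points marked, and put $\xi=3g-3+n$. Call a measured foliation on $\Sigma$ \textbf{arational} if it has positive intersection number with every essential, non-peripheral simple closed curve; an equivalent condition is that it has no leaf cycles. These foliations form a subspace $\AF(\Sigma)$ of Thurston's space $\MF(\Sigma)$. Our purpose is to give a short proof of the following.

\begin{theorem}\label{main}
If $3g-3+n\geq 2$, then $\AF(\Sigma_{g,n})$ is connected.
\end{theorem}

This contains the main theorem of Leininger and Schleimer \cite[Theorem 1.1]{LS}, which assumes that $g\geq 4$, or that $g\geq 2$ and $n\geq 1$. The hypothesis cannot be weakened, since for $\xi=1$ the projective classes of arational foliations correspond to the irrational points of a circle.

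Forgetting transverse measures gives a quotient map from $\AF(\Sigma)$ onto the space $\EL(\Sigma)$ of \textbf{ending laminations}. The complex of curves $\C(\Sigma)$ is Gromov hyperbolic by Masur and Minsky \cite{MM}, and Klarreich \cite{Kl} identified its boundary with $\EL(\Sigma)$. So Theorem \ref{main} has the following consequence.

\begin{corollary}
If $3g-3+n\geq 2$, then $\EL(\Sigma_{g,n})\cong\partial\C(\Sigma_{g,n})$ is connected.
\end{corollary}

A few more lines recover the refinement in \cite{LS} concerning cut points.

\begin{theorem}\label{nocut}
If $3g-3+n\geq 2$, then $\EL(\Sigma_{g,n})$ has no cut points.
\end{theorem}

These statements are known, and only the proof is new. Leininger and Schleimer build paths of arational foliations by moving marked points. They control these paths with periods of holomorphic $1$--forms and pseudo-Anosov dynamics, and they reach closed surfaces through branched covers. Chaika and Hensel \cite{CH} developed that method to prove path connectivity of the set of uniquely ergodic foliations, when $g\geq 5$ or when $g\geq 2$ and $n\geq 1$. Gabai \cite{Ga} proved that $\EL(\Sigma)$ is path connected, locally path connected and cyclic for all $\xi\geq 2$, by perturbing a piecewise linear path infinitely many times and controlling the limit. His theorem implies Theorem \ref{main}, because the fibers of $\AF(\Sigma)\to\EL(\Sigma)$ are convex. Wright \cite{Wr} gave another proof of path connectivity for $\partial\C(\Sigma)$, and proved linear connectivity, using the Bounded Geodesic Image Theorem and an induction on complexity.

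All of these arguments construct paths. Ours does not, and so it says nothing about path connectivity. In exchange it needs no mapping classes, train tracks, piecewise linear structure or geometry of $\C(\Sigma)$, and it treats all surfaces alike.

\subsection{Plan of the paper}

We work in the space of measured geodesic laminations. This is a Euclidean space, in which the laminations that do not cross a given curve $d$ form a half-hyperplane $Z(d)$.

Suppose that $\AF(\Sigma)$ splits into two relatively closed pieces. Their closures meet in a set $K$ which is covered by the half-hyperplanes. As $K$ separates locally, it contains open pieces of some of them. But one can pass from one side of $Z(d)$ to the other by going around its edge, and on the way one must meet $K$ again. The lamination found there has a leaf which crosses $d$ and follows the lamination we started from. From this, the Baire category theorem produces a single geodesic which is a limit of leaves of members of $K$ and which crosses every curve at least three times. Such a geodesic forces $K$ to contain an arational lamination, and that is a contradiction.

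Section \ref{S:prelim} collects the classical background, Section \ref{S:generic} describes the passage around the edge of $Z(d)$, and Section \ref{S:main} proves the two theorems.

\bigskip

\noindent{\bf Acknowledgements.} The closest earlier argument is Gabai's \cite{Ga}, and several ideas come from it. Our generic laminations are his almost filling laminations, and the segment leading to the edge of $Z(d)$ is his escape ray. Lemma \ref{limits} and Proposition \ref{around}(2) are variants of his super convergence results \cite[Section 3]{Ga}. He too recognizes that a limit is filling by counting its crossings with closed geodesics. What we add is the idea of applying category arguments to the separating set $K$ and to its leaves, which replaces the construction of a limiting path.

\section{Preliminaries}\label{S:prelim}

Assume from now on that $\xi\geq 2$. Let $S$ be the complement of the marked points in $\Sigma$, with a complete hyperbolic metric of finite area. The facts recalled here are classical; see \cite{Bo,CEG,CB,PH}. We use the Baire category theorem only for locally compact Hausdorff spaces.

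\subsection{Geodesics and laminations}

A \textbf{curve} is a simple closed geodesic in $S$. There are countably many. Geodesics are complete and parameterized by $\mathbb R$. To \textbf{cross} is to intersect transversely, and crossings are counted by parameter value, so a closed geodesic repeats each of its crossings infinitely often.

Let $\PT(S)$ be the manifold of tangent lines to $S$, and let $\gamma_v$ be the geodesic tangent to $v\in\PT(S)$. A geodesic \textbf{passes through} a set $O\subset\PT(S)$ if one of its tangent lines lies in $O$. For a curve $c$ we put
\[ G(c)=\{v\in\PT(S)\mid \gamma_v \text{ crosses $c$ at least three times}\}. \]
This set is open, since crossings persist under perturbation.

Let $\ML$ be the space of compactly supported measured geodesic laminations on $S$, including $0$. Each of these is an invariant measure on the space of geodesics of $\mathbb H^2$, whose support is the set of lifted leaves, and $\ML$ has the weak$^*$ topology. We use the same letter for a measured lamination and its support. For a curve $d$ we put
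\[ Z(d)=\{\mu\in\ML\mid \mu \text{ does not cross } d\}. \]
The standard homeomorphism between measured foliations and measured laminations preserves intersection numbers (see \cite{Le}). It therefore identifies $\AF(\Sigma)$ with
\[ \AF=\ML-\bigcup_d Z(d). \]

A measured lamination is a disjoint union of finitely many \textbf{components}, and every half-leaf is dense in its component. The tangent lines of a lamination vary continuously, so this density also holds in $\PT(S)$. In particular:
\begin{quote}
\textbf{Recurrence.} If a leaf of a measured lamination crosses a curve, then it crosses that curve infinitely many times.
\end{quote}

\begin{lemma}\label{limits}
Suppose that $\mu_k\to\mu$ in $\ML$, that $v_k$ is tangent to a leaf of $\mu_k$, and that $v_k\to v$ in $\PT(S)$. Then $\gamma_v$ does not cross $\mu$.
\end{lemma}

\begin{proof}
Suppose that a lift of $\gamma_v$ to $\mathbb H^2$ crosses a lifted leaf of $\mu$. That leaf has an open neighborhood $N$ in the space of geodesics, all of whose members cross a lift of $\gamma_{v_k}$ once $k$ is large. Since $\liminf\mu_k(N)\geq\mu(N)>0$, the set $N$ contains a lifted leaf of $\mu_k$ for large $k$. Then two leaves of $\mu_k$ cross, which is absurd.
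\end{proof}

\subsection{Coordinates}

We use Dehn--Thurston coordinates in the following form; see \cite[Section 2.6 and Theorem 3.1.1]{PH}.

\begin{theorem}[Dehn--Thurston]\label{DT}
For each pants decomposition $c_1,\dots,c_\xi$ of $S$ there is a homeomorphism $(z_1,\dots,z_\xi):\ML\to\mathbb C^\xi$, commuting with positive scaling, such that
\[ Z(c_j)=\{\mu \mid z_j(\mu)\in[0,\infty)\}. \]
For $\mu\in Z(c_j)$, the number $z_j(\mu)$ is the weight of $c_j$ in $\mu$, and changing this weight does not affect the other coordinates.
\end{theorem}

The usual coordinates for $c_j$ are an intersection number $m_j\geq 0$ and a twist $t_j\in\mathbb R$, with $(0,t_j)$ identified with $(0,-t_j)$. We obtain $z_j$ from $t_j+im_j$ by doubling the argument and keeping the modulus.

Every curve belongs to a pants decomposition, so each $Z(d)$ is closed and nowhere dense. By the Baire category theorem, $\AF$ is dense in $\ML$. We also see that $\ML-\{0\}$ is connected, and that every sequence in it has, after rescaling, a subsequence with a nonzero limit.

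\subsection{Crowns}

Let $\lambda$ be a component of a measured lamination. Suppose that $\lambda$ is not a curve and is disjoint from some curve. The classification of complementary regions (\cite[Chapter 4]{CB}, \cite[Section I.4]{CEG}) then gives a curve $c$, disjoint from $\lambda$, such that some component $C$ of $S-(\lambda\cup c)$ is a \textbf{crown}. This means that the metric completion of $C$ is an annulus with finitely many points deleted from one boundary circle. The arcs left in that circle map to leaves of $\lambda$, and the other circle maps onto $c$.

\begin{lemma}\label{three}
Let $\lambda$ be a component of a measured lamination, and suppose that some curve does not cross $\lambda$. Then there is a curve $c$ such that $\gamma_v$ crosses $\lambda$ for every $v\in G(c)$.
\end{lemma}

\begin{proof}
If $\lambda$ is a curve, take $c=\lambda$. Otherwise take $c$ and $C$ as above, and consider three consecutive crossings of $\gamma_v$ with $c$. Of the two arcs of $\gamma_v$ between them, at least one leaves the middle crossing into $C$. If this arc did not cross $\lambda$, its interior would lie in $C$, and so it would be homotopic into $c$ relative to its endpoints. A lift of $\gamma_v$ would then cross a lift of $c$ twice, which is impossible in $\mathbb H^2$.
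\end{proof}

\section{Generic laminations}\label{S:generic}

Let $d$ be a curve. We say that $\mu\in Z(d)$ is \textbf{$d$--generic} if it crosses every curve disjoint from $d$. We then write
\[ \mu=\mu^*+td, \]
where $t\geq 0$ and $\mu^*$ is disjoint from $d$. A lamination is \textbf{generic} if it is $d$--generic for some $d$. By Lemma \ref{fills}(2) below, this $d$ is unique.

\begin{lemma}\label{dense}
The $d$--generic laminations are dense in $Z(d)$.
\end{lemma}

\begin{proof}
Let $c$ be a curve disjoint from $d$. Theorem \ref{DT}, for a pants decomposition containing both, shows that $Z(c)\cap Z(d)$ is closed and nowhere dense in $Z(d)$. Now apply the Baire category theorem.
\end{proof}

\begin{lemma}\label{fills}
Let $\mu$ be $d$--generic.
\begin{enumerate}
\item[(1)] If a leaf of a measured lamination crosses $d$, then it crosses every component of $\mu^*$.
\item[(2)] The lamination $\mu^*$ is nonzero and crosses every curve other than $d$.
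\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a component of $\mu^*$, and let $c$ be the curve given by Lemma \ref{three}. No leaf of $\mu^*+d$ crosses $\lambda$, so by recurrence no such leaf crosses $c$. Thus $c$ crosses neither $d$ nor $\mu$, and genericity forces $c=d$. Part (1) now follows from recurrence and the choice of $c$.

Curves disjoint from $d$ cross $\mu^*$ by definition. Such curves exist because $\xi\geq 2$, and so $\mu^*\neq 0$. Curves that cross $d$ then cross $\mu^*$ by (1).
\end{proof}

The next proposition lets us go around the edge of $Z(d)$ while keeping track of the leaves of $\mu^*$.

\begin{proposition}\label{around}
Let $\mu$ be $d$--generic, and let $O_1,\dots,O_m\subset\PT(S)$ be open sets, each containing a line tangent to $\mu^*$. Then $\mu$ has an open neighborhood $W\subset\ML$ such that
\begin{enumerate}
\item[(1)] $W-Z(d)$ is connected, and
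\item[(2)] for all $\nu\in W$, each leaf of $\nu$ that crosses $d$ passes through every $O_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu=\mu^*+td$ and take coordinates with $c_1=d$. The segment
\[ I=\{\mu^*+sd\mid 0\leq s\leq t\} \]
becomes $[0,t]\times\{x\}\subset\mathbb C\times\mathbb C^{\xi-1}$. Let $W_k=D_k\times B_k$, where $D_k$ and $B_k$ are the open $1/k$--neighborhoods of $[0,t]$ and of $x$. Then
\[ W_k-Z(d)=\bigl(D_k-[0,\infty)\bigr)\times B_k. \]
This is connected, because the upper and lower halves of $D_k$ are joined along the interval $(-1/k,0)$.

Suppose that (2) fails for every $W_k$. After passing to a subsequence we have an index $j$, laminations $\nu_k\to\mu^*+sd$, and leaves $\ell_k$ of $\nu_k$ which cross $d$ but do not pass through $O_j$. Let $\lambda$ be a component of $\mu^*$ with a tangent line in $O_j$. By Lemma \ref{fills}(1), the leaf $\ell_k$ meets $\lambda$. Let $v_k$ be its tangent line at a point of $\lambda$.

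As $\lambda$ is compact, we may assume that $v_k$ converges to a line $v$ based at a point of $\lambda$. By Lemma \ref{limits}, $\gamma_v$ does not cross $\lambda$, so it is a leaf of $\lambda$. It is therefore dense in $\lambda$, and it passes through $O_j$. Since $O_j$ is open, $\ell_k=\gamma_{v_k}$ also passes through $O_j$ for large $k$. This is a contradiction.
\end{proof}

\section{The main theorem}\label{S:main}

\subsection{Connectivity}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\AF$ is the disjoint union of nonempty, relatively closed sets $A$ and $B$. Take closures in $M=\ML-\{0\}$, and put
\[ K=\overline A\cap\overline B. \]
Then $K$ contains no arational lamination. It is invariant under scaling, because each ray in $\AF$ lies in $A$ or in $B$. Since $\AF$ is dense we have $M=\overline A\cup\overline B$, and hence
\begin{equation}\tag{$*$}
\text{every connected subset of $M$ that meets both $A$ and $B$ meets $K$.}
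\end{equation}
In particular $K$ is nonempty, as $M$ is connected.

\begin{claim}\label{walls}
The generic laminations in $K$ are dense in $K$.
\end{claim}

\begin{proof}[Proof of Claim \ref{walls}]
Let $U\subset M$ be an open set meeting $K$. The locally compact space $K\cap U$ is covered by the countably many closed sets $Z(d)$, so one of them contains a nonempty open subset of $K\cap U$. Take coordinates with $c_1$ equal to this $d$. There is then an open Euclidean ball $W\subset U$, centered at a point of $K$, with $W\cap K\subset Z(d)$.

The set $W-K$ meets both $A$ and $B$, so it is disconnected by $(*)$. The hyperplane $H=\{z_1\in\mathbb R\}$ contains $Z(d)$, and so it cuts $W$ into two open half-balls which miss $K$. If any point of $W\cap H$ lay outside $K$, it would join these half-balls and $W-K$ would be connected. Hence $W\cap H\subset K$. In particular $K$ contains $W\cap Z(d)$, a nonempty open subset of $Z(d)$, and Lemma \ref{dense} gives a generic lamination in it.
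\end{proof}

Let $\Lambda_0\subset\PT(S)$ be the set of lines tangent to $\mu^*$ for some generic $\mu\in K$, and let $\Lambda$ be its closure. By Claim \ref{walls} and Lemma \ref{fills}(2), $\Lambda$ is nonempty.

\begin{claim}\label{crossing}
For every curve $c$, the set $G(c)\cap\Lambda$ is dense in $\Lambda$.
\end{claim}

\begin{proof}[Proof of Claim \ref{crossing}]
Let $O\subset\PT(S)$ be an open set meeting $\Lambda$. It contains a line tangent to $\mu^*$, for some curve $d$ and some $d$--generic $\mu\in K$. If $c\neq d$, then $G(c)$ also contains a line tangent to $\mu^*$, by Lemma \ref{fills}(2) and recurrence. Let $W$ be the neighborhood of $\mu$ given by Proposition \ref{around}, applied to $O$ and $G(c)$ if $c\neq d$, and to $O$ alone if $c=d$.

As $\mu\in K$, the set $W$ meets both $A$ and $B$, and therefore so does $W-Z(d)$. The latter is a connected open subset of $M$. By $(*)$ it meets $K$, and by Claim \ref{walls} it contains a $d'$--generic lamination $\nu\in K$ for some curve $d'$. We have $d'\neq d$ because $\nu\notin Z(d)$. By Lemma \ref{fills}(2), some leaf $\ell$ of $\nu^*$ crosses $d$.

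By the choice of $W$, the leaf $\ell$ has a tangent line $u\in O$. Moreover $\ell$ crosses $c$ at least three times: by the choice of $W$ if $c\neq d$, and by recurrence if $c=d$. Thus $u\in O\cap G(c)\cap\Lambda_0$.
\end{proof}

The space $\Lambda$ is locally compact and the sets $G(c)$ are open. So Claim \ref{crossing} and the Baire category theorem give a line
\[ v\in\Lambda\cap\bigcap_c G(c). \]
Write $v=\lim v_k$, with $v_k$ tangent to a leaf of $\mu_k\in K$. After rescaling and passing to a subsequence, $\mu_k$ converges to some $\mu\in M$, and then $\mu\in K$. By Lemma \ref{limits}, $\gamma_v$ does not cross $\mu$.

On the other hand, $\mu$ is nonzero and not arational, so Lemma \ref{three} applies to any one of its components. Since $v$ lies in every $G(c)$, the geodesic $\gamma_v$ does cross $\mu$. This contradiction proves the theorem.
\end{proof}

\subsection{Cut points}

For Theorem \ref{nocut} we need three further classical facts. The intersection number is continuous on $\ML\times\ML$. A nonzero measured lamination that does not cross an arational one has the same support. Finally, the nonzero weighted multicurves form a dense subset of $\ML$, which is connected because $\C(\Sigma)$ is connected when $\xi\geq 2$.

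\begin{proof}[Proof of Theorem \ref{nocut}]
Fix $\mu_0\in\AF$, and let $\Delta\subset\ML$ be the closed set of laminations that do not cross $\mu_0$. The image of $\AF-\Delta$ in $\EL(\Sigma)$ is the complement of the point determined by $\mu_0$, so it suffices to show that $\AF-\Delta$ is connected. We repeat the proof above, with $\AF-\Delta$ in place of $\AF$ and with $M=\ML-\Delta$. Three points need checking.

First, $M$ is connected, since it contains the nonzero weighted multicurves.

Second, in Claim \ref{crossing} we need $W\subset M$. In the proof of Proposition \ref{around}, the sets $W_k$ shrink down to the compact segment $I$, which misses $\Delta$. Conclusion (2) passes from $W_k$ to its subsets, so we may take $k$ large enough that $W_k\subset M$.

Third, the final limit $\mu$ must lie in $M$. Let $G_0$ be the open set of $u\in\PT(S)$ for which $\gamma_u$ crosses $\mu_0$. If $\nu$ is generic, then each component of $\nu^*$ is disjoint from a curve, so it differs from the support of $\mu_0$ and hence crosses $\mu_0$. Leaves are dense in their components, so $\Lambda_0\subset G_0$. The Baire category theorem therefore lets us choose $v$ in $G_0$ as well. Now $\gamma_v$ crosses $\mu_0$ but does not cross the nonzero limit $\mu$. Thus $\mu\notin\Delta$, and the proof ends as before.
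\end{proof}

\end{document}
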